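\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\uu}{\underline{u}}
\newcommand{\bH}{\boldsymbol{H}_\eps}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
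\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Semiclassical measurement beyond the Ehrenfest time]{Semiclassical measurement beyond the Ehrenfest time: the optimal rate and the lifetime of the collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falconi, Fermanian Kammerer and Gautier have shown that a semiclassical bosonic field, coupled weakly and adiabatically to a two-level system, measures it up to an error $|\ln\eps|^{-1/2}$ at the Ehrenfest time. We prove that the same device, as well as its $n$-level version, has error $O(\eps)$ at all times $\eps^{-2/3}\le t\le\eps^{-N}$, for every $N$. No semiclassical scheme has a better rate. Under a Wiener condition on the form factor, the result holds for all couplings at which the classical mode Hamiltonians are strictly convex. The reading of the probe stays accurate for all later times. The collapse does not: under the Wiener condition it is lost for each fixed $\eps$, so that the wave operator cannot serve as a measurement coupling.
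\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A unitary evolution cannot turn a superposition into the statistical mixture that the Born and collapse rules prescribe \cite{Wigner}. It can, however, come close to doing so when the apparatus is almost classical. Two quantitative questions then arise: how close, and for how long? We answer them for the measuring device proposed by Falconi, Fermanian Kammerer and Gautier in \cite{FFG}. We begin by recalling their notion of measurement and their model, and we then state and discuss our results.

\subsection{Measurement within error limits}

The system $\mathcal S$ has Hilbert space $\C^n$, $n\ge2$. The observable $\mathcal O$ to be measured has eigenvalues $o_1<\dots<o_n$ and orthonormal eigenvectors $\psi_1,\dots,\psi_n$. For a matrix $K$ we put $K_{jl}=\langle\psi_j,K\psi_l\rangle$. The probe $\mathcal P$ is a bosonic field on the symmetric Fock space $\mathscr F$ over $L^2(\R^3)$, with field operators
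\[
\phi(f)=\tfrac1{\sqrt2}\bigl(a(f)+a^*(f)\bigr),\qquad \phi_\eps(f)=\sqrt\eps\,\phi(f),\qquad 0<\eps\le1 .
\]
Inner products are antilinear in the first argument. The classical counterpart of $\phi_\eps(f)$ is the function $u\mapsto(f|u):=\sqrt2\re\langle f,u\rangle$.

In \cite{FFG}, the ideal outcome of a measurement on the state $\varrho$ is the state-valued measure
\[
\brho_{\rm ideal}=\sum_{j=1}^n\varrho_{jj}\,|\psi_j\rangle\langle\psi_j|\,\delta_{u_j^\infty},
\]
where the $u_j^\infty$ are distinct classical field configurations. A density matrix $\brho$ on $\C^n\otimes\mathscr F$ is compared with it through Fourier transforms. Thus, for a matrix $K$ and $\xi\in\Sch=\Sch(\R^3)$, the error is
\[
\mathrm{Err}(\brho;K,\xi)=\Bigl|\tr\bigl[(K\otimes e^{i\phi_\eps(\xi)})\brho\bigr]-\sum_{j=1}^n\varrho_{jj}K_{jj}\,e^{i(\xi|u_j^\infty)}\Bigr| .
\]
A scheme has \emph{rate} $r_\eps$ if its outcome satisfies $\mathrm{Err}\le C_\xi\|K\|r_\eps$.

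\subsection{The measuring device}

Let $\omega=-\Delta$ and $H_0=\di\Gamma(\omega)$. We write $f^t=e^{-it\omega}f$ and $\jt=1+|t|$. Fix $g\in\Sch\setminus\{0\}$, a coupling constant $\g>0$, and a matrix $D$ that, in the basis $(\psi_j)$, is real, symmetric and tridiagonal, with $D_{jj}=0$ and $D_{j,j+1}\ne0$. The Hamiltonian is
\[
\bH=\mathcal O\otimes1+1\otimes\eps H_0+\g\,D\otimes\phi_\eps(g).
\]
The spin-boson model of \cite{FFG} is the case $\mathcal O=\sigma_z$, $D=\sigma_x$. The probe starts in the coherent state $|\uu_\eps\rangle$ centred at some $\uu\in\Sch$. The outcome at time $t$ is
\[
\brho_\eps(t)=\boldsymbol U_\eps(t)\bigl(\varrho\otimes|\uu_\eps\rangle\langle\uu_\eps|\bigr)\boldsymbol U_\eps(t)^*,\qquad
\boldsymbol U_\eps(t)=e^{itH_0}e^{-it\bH/\eps}.
\]
As in \cite{FFG}, the pulse does not act on the system at time zero, but reaches it later:
\begin{equation}\label{eq:A}
(g|\uu)=0,\qquad (g|\uu^t)\ne0\ \text{ for some }t>0 .
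\end{equation}
For instance, $\uu=ig$ satisfies \eqref{eq:A}.

The hypotheses on the coupling involve the eigenvalues $e_1(y)<\dots<e_n(y)$ of $\mathcal O+yD$, which are simple for all $y\in\R$ (see \S\ref{sec:classicalprobe}). They also involve the spectral density $J$ of $\omega$ in the vector $g$, and two quantities derived from it:
\[
J(\lambda)=\frac{\sqrt\lambda}2\int_{S^2}|\hat g(\sqrt\lambda\,\theta)|^2\di\theta,\qquad
\kappa(t)=\int_0^\infty\sin(\lambda t)J(\lambda)\,\di\lambda,\qquad
\gamma=\|\omega^{-1/2}g\|^2 .
\]
We assume \emph{one} of the following two conditions.
\begin{itemize}
\item[{\bf[S]}] \emph{Small coupling}: $\g^2\|\kappa\|_{L^1(\R_+)}\|e_j''\|_\infty<1$ for all $j$.
\item[{\bf[W]}] \emph{Wiener condition and convexity}: $J>0$ on $(0,\infty)$, and $1+\g^2\gamma\inf_\R e_j''>0$ for all $j$.
\end{itemize}
Condition {\bf[S]} holds for every $g$ once $\g$ is small, which is the regime of \cite{FFG}. For the spin-boson model, the inequality in {\bf[W]} reads $\g^2\gamma<1$.

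\subsection{Main result}

The main theorem of \cite{FFG} (Theorem~1.3 there, restated as Theorem~2.11) gives the rate $|\ln\eps|^{-1/2}$ at a time $t_\eps=c|\ln\eps|$. It is proved for $n=2$ and small $\g$. We improve it as follows.

\begin{theorem}[Measurement with the optimal rate]\label{thm:main}
Assume \eqref{eq:A} and either {\bf[S]} or {\bf[W]}. There are pairwise distinct $u_1^\infty,\dots,u_n^\infty\in L^2(\R^3)$ with the following properties.
\begin{enumerate}[(i)]
\item For all $N\in\N$ and $\xi\in\Sch$ there is $C>0$ such that, for all states $\varrho$, all matrices $K$, all $\eps\in(0,1]$ and all $0\le t\le\eps^{-N}$,
\begin{equation}\label{eq:main}
\mathrm{Err}\bigl(\brho_\eps(t);K,\xi\bigr)\le C\|K\|\bigl(\eps+\jt^{-3/2}\bigr).
\end{equation}
\item There are $f\in\Sch$ and a partition of $\R$ into intervals $I_1,\dots,I_n$ such that the projections $Z_j=\mathbf 1_{I_j}(\phi_\eps(f))$ satisfy, for all $N$ and in the same range of $\varrho,\eps,t$,
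\begin{equation}\label{eq:pointer}
\Bigl\|\tr_{\mathcal P}\bigl[(1\otimes Z_j)\brho_\eps(t)\bigr]-\varrho_{jj}|\psi_j\rangle\langle\psi_j|\Bigr\|_{\mathcal L^1}\le C_N\bigl(\eps+\jt^{-3/2}\bigr).
\end{equation}
\end{enumerate}
In particular the scheme has rate $\eps$ throughout the window $\eps^{-2/3}\le t\le\eps^{-N}$.
\end{theorem}

Part (ii) is the Born rule together with the collapse rule, in trace norm, for a projection-valued pointer. For the probe alone, the restriction on the time can be dropped.

\begin{corollary}[Permanence of the record]\label{cor:record}
For $K=1$, the bound \eqref{eq:main} holds for all $t\ge0$. Moreover, $\tr[(1\otimes e^{i\phi_\eps(\xi)})\brho_\eps(t)]$ has a limit as $t\to\infty$, which equals $\sum_j\varrho_{jj}e^{i(\xi|u_j^\infty)}+O(\eps)$.
\end{corollary}

The next two statements show that neither the rate nor the window can be improved. The first is a form of the uncertainty principle.

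\begin{proposition}\label{prop:optimal}
Let $\Gamma_\eps$ be any density matrices on $\mathscr F$, let $u\in L^2$, and let $\xi,\xi'\in\Sch$. Then
\[
\liminf_{\eps\to0}\ \frac1\eps\max_{\zeta\in\{\xi,\xi'\}}\bigl|\tr(\Gamma_\eps e^{i\phi_\eps(\zeta)})-e^{i(\zeta|u)}\bigr|\ge\frac14|\im\langle\xi,\xi'\rangle| .
\]
\end{proposition}

Taking $\varrho=|\psi_j\rangle\langle\psi_j|$ and $K=1$, we see that no choice of probe state and unitary coupling gives a rate $o(\eps)$.

\begin{theorem}[Loss of the collapse]\label{thm:loss}
Assume that $J>0$ on $(0,\infty)$. Let $\g>0$ and $\uu\in\Sch$ be arbitrary, and let $\varrho=|\psi_n\rangle\langle\psi_n|$. There are $c,\delta\in(0,1)$ depending only on $\mathcal O$ and $D$, and $C>0$ independent of $\eps$, with the following property. If $\eps\in(0,1]$ and
\[
T\ge T_\eps:=1+\frac{C\eps}{J_\eps},\qquad J_\eps:=\min\Bigl\{J(\lambda):\ \frac\delta\eps\le\lambda\le\frac1{\delta\eps}\Bigr\},
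\]
then $\langle\psi_n,\tr_{\mathcal P}[\brho_\eps(t)]\psi_n\rangle\le1-c$ for some $t\in[T,2T]$.
\end{theorem}

\begin{remark}\label{rem:main}
\leavevmode
\begin{enumerate}[(i)]
\item In \cite[\S3.2.3]{FFG} it is asked whether the wave operator $\operatorname{s-lim}_{t\to\infty}\boldsymbol U_\eps(t)$, when it exists, is a semiclassical measurement coupling. Under the Wiener condition, Theorem~\ref{thm:loss} shows that it is not. Correcting $\boldsymbol U_\eps(t)$ by unitaries that commute with $\mathcal O\otimes1$ does not help. The limits $t\to\infty$ and $\eps\to0$ commute on the probe, but not on the system.
\item Let $T(\eps)$ grow faster than every power of $1/\eps$. Every bounded, rapidly decreasing function is dominated by a positive Schwartz function, so we can choose $g\in\Sch$ with $J>0$ and $J_\eps\ge1/T(\eps)$ for small $\eps$. Then $2T_\eps\le T(\eps)$ for small $\eps$. Hence $\eps^{-N}$ cannot be replaced by $T(\eps)$ in Theorem~\ref{thm:main}. For Gaussian $g$ the collapse is lost by time $e^{C/\eps}$. We do not prove a matching exponential lower bound.
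\item For the spin-boson model with $\g^2\gamma>1$, the origin is a saddle point of the Hamiltonian of the lower mode. Theorem~\ref{thm:main} does not cover $\g^2\gamma\ge1$.
\item We take the pulse $\uu$ in $\Sch$, whereas the statements of \cite[\S3]{FFG} allow $\uu\in L^2$. As a statement on the existence of a scheme, Theorem~\ref{thm:main} loses nothing, since the pulse is part of the design.
\item If the coupling matrix commutes with $\mathcal O$, the dynamics is explicit and there are no transitions between modes, as in the classical solvable models of measurement (see \cite{Hepp72}). Our results concern the noncommuting coupling of \cite{FFG}.
\end{enumerate}
\end{remark}

We now compare with earlier work and indicate where our tools come from.
\smallskip

\noindent{\it Coherent states at long times}. We conjugate the dynamics by Weyl operators, following Hepp \cite{Hepp74}. Combined with Gronwall's lemma, this method usually stops at the Ehrenfest time, as in \cite{FFG} and in the higher-order expansions of \cite{AMZ}. For a dispersing mean-field Bose gas, Nam, Rademacher and Soffer \cite{NRS} obtained a Bogoliubov approximation that is uniform in time. There, the pair creation terms decay with the condensate. Here they do not decay, and transitions between modes must be controlled as well. We use instead a relative energy, an idea that goes back to Dafermos \cite{Daf} in continuum mechanics. We combine it with Kato's adiabatic evolution \cite{Kato,ASY} and with a truncation of Fock space, a common device in Bogoliubov theory \cite{LNSS}.
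\smallskip

\noindent{\it Scattering}. The deduction of Corollary~\ref{cor:record} from Theorem~\ref{thm:main} is Cook's argument, made uniform in $\eps$ as in the work of Ammari, Falconi and Olivieri \cite{AFO} on the Yukawa model. The use of the Wiener condition and of the radiated energy to prove classical relaxation is due to Komech, Spohn and Kunze \cite{KSK}.
\smallskip

\noindent{\it Decay of excited states}. De Roeck and Kupiainen \cite{DK} proved relaxation to the ground state for weakly coupled massless spin-boson models. Theorem~\ref{thm:loss} has a much weaker conclusion, but it holds at any coupling and tracks the dependence on $\eps$. Its proof combines a bound on the radiated energy with the Thomas--Reiche--Kuhn double commutator.

\subsection{Organisation of the paper}
In \S\ref{sec:scheme} we describe the classical and quantum probes and state the propagation estimate behind Theorem~\ref{thm:main}. That estimate is proved in \S\ref{sec:adiabatic}. In \S\ref{sec:longtime} we study the classical trajectories and prove Theorem~\ref{thm:main}, Corollary~\ref{cor:record} and Theorem~\ref{thm:loss}. Appendix~\ref{app} contains the proof of Proposition~\ref{prop:optimal}. No result of \cite{FFG} is used in the proofs.

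\section{Measuring an $n$-level system with a bosonic pulse}\label{sec:scheme}

Except in \S\ref{sec:loss} and Appendix~\ref{app}, we assume \eqref{eq:A} and either {\bf[S]} or {\bf[W]}. We mostly omit tensor product signs between operators.

\subsection{The classical probe}\label{sec:classicalprobe}

A symmetric tridiagonal matrix with nonzero off-diagonal entries has simple spectrum. This applies to $D$, and to $\mathcal O+yD$ for $y\ne0$. Hence the $e_j$ are simple and real analytic on $\R$. First-order perturbation theory gives $|e_j'|\le\|D\|$ and $e_j'(0)=D_{jj}=0$. For large $|y|$, the quotient $e_j(y)/y$ is an analytic function of $1/y$. Therefore $e_j''$ is bounded, and the limits of $e_j(y)/y$ as $y\to+\infty$ are the $n$ distinct eigenvalues of $D$.

Put $E_j(x)=e_j(\g x)$, and let $p_j(x)$ be the corresponding eigenprojection of $\mathcal O+\g xD$. The $j$-th mode has Hamiltonian $\langle u,\omega u\rangle+E_j((g|u))$, and its trajectory solves
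\begin{equation}\label{eq:classical}
i\dot u_j=\omega u_j+\tfrac1{\sqrt2}E_j'(x_j)\,g,\qquad x_j(t)=(g|u_j(t)),\qquad u_j(0)=\uu .
\end{equation}
We shall often use the dispersive estimate
\begin{equation}\label{eq:disp}
|\langle f_1,f_2^t\rangle|\le C\jt^{-3/2},\qquad f_1,f_2\in\Sch .
\end{equation}
It shows that $\kappa(t)=-\im\langle g,g^t\rangle$ and all its derivatives are $O(\jt^{-3/2})$. The Laplace transform of $\kappa$ is
\begin{equation}\label{eq:laplace}
\tilde\kappa(z)=\int_0^\infty\frac{\lambda J(\lambda)}{z^2+\lambda^2}\,\di\lambda\qquad(\re z>0).
\end{equation}
Letting $z\downarrow0$ gives $\int_0^\infty\kappa=\gamma$. Thus each of {\bf[S]} and {\bf[W]} implies the convexity bound
\begin{equation}\label{eq:convex}
\inf_{x\in\R}\bigl(1+\gamma E_j''(x)\bigr)>0 .
\end{equation}

The next two statements are proved in \S\ref{sec:relax}. Convolutions in them are taken on $\R_+$.

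\begin{lemma}[Linear stability]\label{lem:volterra}
Let $b\in C(\R_+)$ tend to $E_j''(0)$ at infinity, and let $\alpha\in\{0,\frac32\}$. There is $C>0$ such that, for all $T>0$ and $y\in C([0,T])$,
\[
\sup_{[0,T]}\jt^\alpha|y|\le C\sup_{[0,T]}\jt^\alpha\bigl|y+\kappa*(by)\bigr| .
\]
\end{lemma}

\begin{proposition}[Classical scattering]\label{prop:classical}
Problem \eqref{eq:classical} has a unique solution $u_j\in C^1(\R_+;\Sch)$, and
\begin{equation}\label{eq:decay}
|x_j(t)|+|\dot x_j(t)|+|\ddot x_j(t)|\le C\jt^{-3/2}.
\end{equation}
The limits $u_j^\infty=\lim_{t\to\infty}e^{it\omega}u_j(t)$ exist in $L^2$ and are pairwise distinct. For each $f\in\Sch$,
\begin{equation}\label{eq:scatt}
\bigl|(f^t|u_j(t))-(f|u_j^\infty)\bigr|\le C\jt^{-2}.
\end{equation}
\end{proposition}

\subsection{The quantum probe}

We collect some standard facts on Fock space (see \cite{Arai}). One has $[\phi(f),\phi(f')]=i\im\langle f,f'\rangle$ and
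\[
e^{-itH_0}\phi(f)e^{itH_0}=\phi(f^t),\qquad [H_0,\phi(f)]=-i\phi(i\omega f).
\]
Also $a^*(f)a(f)\le\|\omega^{-1/2}f\|^2H_0$, and the constant is finite for $f\in\Sch$ because the dimension is three. Since $\phi(g)^2+\phi(ig)^2=2a^*(g)a(g)+\|g\|^2$, we obtain
\begin{equation}\label{eq:form}
\phi(g)^2\le2\gamma H_0+\|g\|^2 .
\end{equation}
In particular $\bH$ is self-adjoint on the domain of $H_0$.

Let $M=H_0+1$ and $\|\Theta\|_s=\|M^s\Theta\|$ for $s\in\frac12\mathbb Z$. For $f\in\Sch$,
\begin{equation}\label{eq:field}
\|\phi(f^t)\Theta\|_s\le C_{s,f}\|\Theta\|_{s+1/2}\qquad\text{uniformly in }t\in\R .
\end{equation}
Indeed, the case $s=0$ follows from the bound on $a^*(f)a(f)$, and $s=-\frac12$ is its dual. The commutator with $H_0$ takes us from $s$ to $s+1$, and duality gives the remaining negative indices. The uniformity in $t$ holds because $e^{itH_0}$ commutes with $M$.

Finally, let $W(u)=\exp\bigl((a^*(u)-a(u))/\sqrt\eps\bigr)$, so that $|\uu_\eps\rangle=W(\uu)\Omega$, with $\Omega$ the vacuum. For $u\in C^1(\R_+;\Sch)$, the operator $W=W(u(t))$ preserves the domain of $H_0$, and on that domain
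\begin{equation}\label{eq:weyl}
\begin{gathered}
W^*\phi_\eps(f)W=\phi_\eps(f)+(f|u),\qquad
W^*\eps H_0W=\eps H_0+\sqrt2\,\phi_\eps(\omega u)+\langle u,\omega u\rangle,\\
i\eps W^*\partial_tW=\sqrt2\,\phi_\eps(i\dot u)+\re\langle u,i\dot u\rangle .
\end{gathered}
\end{equation}

\subsection{Schedule of the proof}

As in \cite{FFG}, each mode carries the action $S_j(t)=\int_0^t\bigl(\frac12x_jE_j'(x_j)-E_j(x_j)\bigr)\di s$. Theorem~\ref{thm:main} rests on the following estimate.

\begin{proposition}\label{prop:prop}
For each unit vector $\psi\in\C^n$ and small $\eps$ there are vectors $\Phi_j(t)\in\C^n\otimes\mathscr F$, $1\le j\le n$, $t\geq 0$, with the following property. For all $N,k\in\N$ and $\xi\in\Sch$ there are $C,\eps_0>0$, independent of $\psi$, such that for $\eps\le\eps_0$, $0\le t\le\eps^{-N}$ and every matrix $K$,
\begin{gather}
\Bigl\|e^{-it\bH/\eps}\bigl(\psi\otimes|\uu_\eps\rangle\bigr)-\sum_je^{iS_j(t)/\eps}W(u_j(t))\Phi_j(t)\Bigr\|\le C\eps,\label{eq:P1}\\
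\|\Phi_j(t)\|_k\le C,\label{eq:P2}\\
\Bigl|\bigl\langle\Phi_j(t),Ke^{i\phi_\eps(\xi^t)}\Phi_j(t)\bigr\rangle-|\langle\psi_j,\psi\rangle|^2\tr\bigl(Kp_j(x_j(t))\bigr)\Bigr|\le C\|K\|\eps .\label{eq:P3}
\end{gather}
\end{proposition}

We do not try to identify $\Phi_j(t)$ with a squeezed state. We only bound its energy, and this is what allows us to pass the Ehrenfest time. After a cutoff on $H_0$, the generator of the fluctuations has a spectral gap that isolates the $j$-th mode. Within this mode the generator dominates $H_0$, by \eqref{eq:convex}. It depends on time only through $x_j(t)$, whose derivative is integrable. Consequently all its moments stay bounded for all times, and this makes the cutoff harmless on polynomial time scales. The energy bound alone would give $\sqrt\eps$ in \eqref{eq:P3}. To reach $\eps$, we show that the mean of the fluctuation field is small, using Lemma~\ref{lem:volterra}.

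\section{Adiabatic propagation on polynomial time scales}\label{sec:adiabatic}

In this section we prove Proposition~\ref{prop:prop}, assuming Lemma~\ref{lem:volterra} and Proposition~\ref{prop:classical}. We fix $j$ and drop it from the notation. The parameter $x$ ranges over a compact interval $\mathcal I$ containing all the values $x_j(t)$, and primes denote derivatives in $x$. Each estimate holds for $\eps$ small enough, depending on the indices that appear in it.

\subsection{The truncated generator and its spectral projector}

Set
\[
A(x)=\mathcal O+\g xD-E(x),\qquad B(x)=A'(x)=\g D-E'(x),
\]
and let $G(t)=H_0+\eps^{-1}A(x(t))+\eps^{-1/2}B(x(t))\phi(g)$. Equations \eqref{eq:classical} and \eqref{eq:weyl} give
\begin{equation}\label{eq:conj}
\bigl(i\partial_t-\eps^{-1}\bH\bigr)e^{iS/\eps}W(u)\,\Xi=e^{iS/\eps}W(u)\,\bigl(i\partial_t-G\bigr)\Xi
\end{equation}
whenever $\Xi$ is a $C^1$ function of $t$ with values in the domain of $H_0$.

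Let $\Pi=\mathbf 1(M\le\eps^{-1/2})$ and $\K=\C^n\otimes\Ran\Pi$. On $\K$ we consider the bounded self-adjoint operators
\[
X=\sqrt\eps\,\Pi\phi(g)\Pi,\qquad Y=\eps H_0,\qquad \h(x)=A(x)+B(x)X+Y .
\]
For $\Theta\in\K$ we have $(G-\eps^{-1}\h)\Theta=\eps^{-1/2}B(1-\Pi)\phi(g)\Theta$. By \eqref{eq:field}, it follows that
\begin{equation}\label{eq:cut}
\|(G-\eps^{-1}\h)\Theta\|\le C_k\,\eps^{(k-1)/2}\|\Theta\|_{k+1/2},\qquad k\in\N .
\end{equation}

We write $O_m$ for any family of operators $\mathsf T$ on $\K$ such that, for each $s\in\frac12\mathbb Z$,
\[
\|\mathsf T\Theta\|_s\le C_s\,\eps^{m/2}\|\Theta\|_{s+m/2}
\]
for small $\eps$, uniformly in $x\in\mathcal I$ and in the spectral parameter $z$ below. Then $X=O_1$, $Y=O_2$ and $O_mO_{m'}=O_{m+m'}$. Since $\eps M\le\eps^{1/2}$ on $\K$, we also have
\begin{equation}\label{eq:gain}
O_{m+1}=\eps^{1/4}O_m .
\end{equation}

Choose $r_0>0$ such that the nonzero eigenvalues of $A(x)$, $x\in\mathcal I$, have modulus at least $2r_0$. For $|z|=r_0$, put $R_0=(z-A)^{-1}$ and $V=BX+Y=O_1$. By \eqref{eq:gain}, the Neumann series for $R=(z-\h)^{-1}$ converges in each norm $\|\cdot\|_s$ when $\eps$ is small. Hence $R=O_0$ and
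\begin{equation}\label{eq:neumann}
R=R_0+R_0VR_0+R_0VR_0VR_0+O_3 .
\end{equation}
Let $P(x)=\frac1{2\pi i}\oint_{|z|=r_0}R\,\di z$ be the spectral projector of $\h(x)$ for the interval $(-r_0,r_0)$. Since $\h'=B-E''X$ and $\h''$ are $O_0$, and $R'=R\h'R$, the operators $P$, $P'$ and $P''$ are $O_0$.

\begin{lemma}\label{lem:expand}
We have
\begin{equation}\label{eq:expand}
P=p+p'X+O_2,\qquad \h P=\bigl(Y+\tfrac12E''X^2\bigr)P+O_3,\qquad P\h'P=O_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the inverse of $A$ on $\Ran(1-p)$, extended by zero. Perturbation theory for the simple eigenvalue $E$ gives
\[
pBp=0,\qquad p'=-\Sigma Bp-pB\Sigma,\qquad E''p=-2pB\Sigma Bp .
\]
The only pole of $R_0$ inside the contour is $z=0$, where $R_0=z^{-1}p-\Sigma+O(z)$. Note that $X$ and $Y$ commute with matrices. The residue of $R_0BR_0$ is $p'$, so \eqref{eq:neumann} gives the first formula.

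Next, $\h P=\frac1{2\pi i}\oint zR\,\di z$. The residue of $zR_0$ is zero, and that of $zR_0VR_0$ is $pVp=pY$. In the third term of \eqref{eq:neumann}, the contributions containing $Y$ are $O_3$. The residue of $zR_0BR_0BR_0$ is
\[
-\Sigma BpBp-pB\Sigma Bp-pBpB\Sigma=\tfrac12E''p .
\]
Thus $\h P=(Y+\frac12E''X^2)p+O_3$, and we may replace $p$ by $P=p+O_1$.

Finally, $p'Bp+pBp'=E''p$. Hence $PBP=E''pX+O_2$, while $PXP=pX+O_2$. This proves the third formula.
\end{proof}

\subsection{Uniform energy bounds in the modes}

By \eqref{eq:form}, $0\le\eps^{-1}X^2\le2\gamma H_0+\|g\|^2$ on $\K$. In view of \eqref{eq:convex}, there are constants $c_0,\delta_0>0$ such that
\begin{equation}\label{eq:L0}
L_0:=H_0+\tfrac1{2\eps}E''X^2+c_0\ \ge\ 2\delta_0M\qquad\text{on }\K .
\end{equation}
We define $L(x)=\eps^{-1}\h(x)+c_0$. This operator commutes with $P(x)$.

\begin{lemma}[Coercivity]\label{lem:coercive}
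For each integer $k\ge0$ there is $C>0$ such that, for all $\Theta\in\Ran P$,
\[
C^{-1}\|\Theta\|_{k+1/2}^2\le\langle\Theta,L^{2k+1}\Theta\rangle\le C\|\Theta\|_{k+1/2}^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expand}, $\eps LP=O_2$, which gives the upper bound. The same lemma gives $LP=L_0P+\eps^{-1}O_3$. So by \eqref{eq:gain},
\begin{equation}\label{eq:LL0}
\|(L-L_0)\Theta\|_s\le C_s\eps^{1/4}\|\Theta\|_{s+1},\qquad\Theta\in\Ran P .
\end{equation}
With \eqref{eq:L0}, this yields $\langle\Theta,L\Theta\rangle\ge\delta_0\|\Theta\|_{1/2}^2$ on $\Ran P$.

Now let $\Theta\in\K$ be arbitrary. By \eqref{eq:L0}, $2\delta_0\|\Theta\|_{1/2}\le\|L_0\Theta\|_{-1/2}$. Since $[M,X]=-i\sqrt\eps\,\Pi\phi(i\omega g)\Pi=O_1$, we have $[M,X^2]=O_2$. Hence, for integers $m\ge1$,
\[
\|[M^m,L_0]\Theta\|_{-1/2}\le C\|\Theta\|_{m-1/2}.
\]
Applying the previous inequality to $M^m\Theta$, we get $\|\Theta\|_{m+1/2}\le C\|L_0\Theta\|_{m-1/2}+C\|\Theta\|_{m-1/2}$. By induction on $m$, it follows that $\|\Theta\|_{m+1/2}\le C\|L_0\Theta\|_{m-1/2}$.

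For $\Theta\in\Ran P$ and small $\eps$, \eqref{eq:LL0} allows us to replace $L_0$ by $L$ in this bound. As $L$ preserves $\Ran P$, we can iterate:
\[
\|\Theta\|_{k+1/2}^2\le C\|L^k\Theta\|_{1/2}^2\le C\langle L^k\Theta,L\,L^k\Theta\rangle .\qedhere
\]
\end{proof}

From now on, all functions of $x$ are evaluated at $x(t)$. Recall that $x(0)=0$ by \eqref{eq:A}. We define $\Phi(t)\in\K$ by Kato's adiabatic equation
\begin{equation}\label{eq:kato}
i\dot\Phi=\bigl(\eps^{-1}\h+i\dot x\,[P',P]\bigr)\Phi,\qquad\Phi(0)=P(0)(\psi\otimes\Omega).
\end{equation}
The generator is bounded and self-adjoint. The identities $P'=P'P+PP'$ and $PP'P=0$ show that $P\Phi$ solves the same Cauchy problem. Therefore $\Phi(t)\in\Ran P(x(t))$, and
\begin{equation}\label{eq:kato2}
\dot\Phi=-i\eps^{-1}\h\Phi+\dot x\,P'\Phi,\qquad P'\Phi\in\Ran(1-P).
\end{equation}

\begin{lemma}\label{lem:moments}
For each $s$, we have $\sup_{t\ge0}\|\Phi(t)\|_s\le C_s$.
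\end{lemma}

\begin{proof}
Let $\mathcal E(t)=\langle\Phi,L^{2k+1}\Phi\rangle$. By \eqref{eq:kato2}, the terms of $\dot{\mathcal E}$ that contain $\dot\Phi$ cancel. What remains is
\[
\dot{\mathcal E}=\frac{\dot x}{\eps}\sum_{m=0}^{2k}\bigl\langle\Phi,(LP)^m\,P\h'P\,(LP)^{2k-m}\Phi\bigr\rangle .
\]
By Lemma~\ref{lem:expand}, each operator in the sum is $\eps^{-2k}O_{4k+2}$. Hence $|\dot{\mathcal E}|\le C|\dot x|\,\|\Phi\|_{k+1/2}^2\le C|\dot x|\,\mathcal E$, by Lemma~\ref{lem:coercive}. Since $P=O_0$ and $\|\Omega\|_s=1$, we have $\mathcal E(0)\le C$. Since $\dot x\in L^1(\R_+)$, Gronwall's lemma bounds $\mathcal E$ on $\R_+$. We conclude with Lemma~\ref{lem:coercive}.
\end{proof}

\begin{lemma}[Adiabatic decoupling]\label{lem:adiabatic}
For $0\le t\le\eps^{-N}$,
\[
\bigl\|e^{-it\bH/\eps}W(\uu)\Phi(0)-e^{iS(t)/\eps}W(u(t))\Phi(t)\bigr\|\le C_N\eps .
\]
\end{lemma}

\begin{proof}
We use the corrector of \cite{ASY}, namely $F=-\frac1{2\pi i}\oint RP'R\,\di z$. Both $F$ and $F'$ are $O_0$. From $[\h,RP'R]=RP'-P'R$ we get $[\h,F]=[P',P]$. Put $\Xi=\Phi+i\eps\dot xF\Phi$. Then \eqref{eq:kato} gives
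\[
\bigl(i\partial_t-\eps^{-1}\h\bigr)\Xi=-\eps\bigl(\ddot xF+\dot x^2F'+\dot x^2F[P',P]\bigr)\Phi .
\]
By Lemma~\ref{lem:moments}, all the norms $\|\Xi\|_s$ are bounded. Using \eqref{eq:decay}, and \eqref{eq:cut} with $k=2N+3$, we find
\[
\|(i\partial_t-G)\Xi\|\le C\eps\jt^{-3/2}+C\eps^{N+1}.
\]
The integral of the right-hand side over $[0,\eps^{-N}]$ is $O(\eps)$. The claim follows from \eqref{eq:conj}, Duhamel's formula, and the bound $\|\Xi-\Phi\|\le C\eps$.
\end{proof}

\begin{lemma}[Mean of the fluctuations]\label{lem:mean}
For $f\in\Sch$ and $0\le t\le\eps^{-N}$,
\[
|\langle\Phi(t),\phi(g)\Phi(t)\rangle|+|\langle\Phi(t),\phi(f^t)\Phi(t)\rangle|\le C_{N,f}\sqrt\eps .
\]
\end{lemma}

\begin{proof}
Let $y(t)=\langle\Phi,\phi(g)\Phi\rangle$ and, for $\tau\in\R$, let $m(t)=\langle\Phi,\phi(f^{t-\tau})\Phi\rangle$. By \eqref{eq:field}, the constants below do not depend on $\tau$. Since $\Phi(0)=p\psi\otimes\Omega+O(\sqrt\eps)$ in each norm $\|\cdot\|_s$, and $\langle\Omega,\phi(\cdot)\Omega\rangle=0$, we have $m(0)=O(\sqrt\eps)$.

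By \eqref{eq:kato2}, \eqref{eq:cut} and Lemma~\ref{lem:moments}, $\dot\Phi=-iG\Phi+\dot xP'\Phi+O(\eps^{N+1})$ in norm. The time derivative of $\phi(f^{t-\tau})$ cancels its commutator with $H_0$, and we obtain
\[
\dot m=-\im\langle g,f^{t-\tau}\rangle\,\eps^{-1/2}\langle\Phi,B\Phi\rangle+2\dot x\re\langle\phi(f^{t-\tau})\Phi,P'\Phi\rangle+O(\eps^{N+1}).
\]
The third formula in \eqref{eq:expand} gives $\eps^{-1/2}\langle\Phi,B\Phi\rangle=E''(x)y+O(\sqrt\eps)$. Moreover, $P=p+O_1$ and $p$ commutes with the field, so $\|(1-P)\Pi\phi(f^{t-\tau})P\Phi\|\le C\sqrt\eps$. As $P'\Phi\in\Ran(1-P)$, the second term in $\dot m$ is $O(\sqrt\eps|\dot x|)$. We integrate, using \eqref{eq:disp} and \eqref{eq:decay}, and get
\begin{equation}\label{eq:mean}
m(t)=-\int_0^t\im\langle g,f^{s-\tau}\rangle\,E''(x(s))\,y(s)\,\di s+O(\sqrt\eps),\qquad 0\le t\le\eps^{-N}.
\end{equation}

With $f=g$ and $\tau=t$, this reads $y+\kappa*(E''(x)y)=O(\sqrt\eps)$ on $[0,\eps^{-N}]$. Since $x(t)\to0$, Lemma~\ref{lem:volterra} with $\alpha=0$ gives $y=O(\sqrt\eps)$ on that interval. For general $f$ and $\tau=0$, \eqref{eq:mean} and \eqref{eq:disp} then give $m=O(\sqrt\eps)$.
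\end{proof}

\subsection{Proof of Proposition~\ref{prop:prop}}

Let $\Phi_j$ be the solution of \eqref{eq:kato} for the $j$-th mode. The bound \eqref{eq:P2} is Lemma~\ref{lem:moments}. Since $\sum_jp_j=1$ and $\sum_jp_j'=0$, Lemma~\ref{lem:expand} gives $\sum_j\Phi_j(0)=\psi\otimes\Omega+O(\eps)$. So \eqref{eq:P1} follows from Lemma~\ref{lem:adiabatic}.

To prove \eqref{eq:P3}, we drop the index $j$ on $\Phi$, $P$ and $p$, and assume $\|K\|\le1$. Since $\langle\Omega,X\Omega\rangle=0$,
\[
\|\Phi(t)\|^2=\langle\psi\otimes\Omega,P(0)\,\psi\otimes\Omega\rangle=|\langle\psi_j,\psi\rangle|^2+O(\eps).
\]
Also $\|(1-p)\Phi\|_s\le C_s\sqrt\eps$. Thus, for any matrix $K_1$ and for $\zeta=g$ or $\zeta=\xi^t$, Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:first}
\langle\Phi,K_1\phi(\zeta)\Phi\rangle=\tr(K_1p)\,\langle\Phi,\phi(\zeta)\Phi\rangle+O(\sqrt\eps\|K_1\|)=O(\sqrt\eps\|K_1\|).
\end{equation}
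By Taylor's formula and \eqref{eq:field}, $\|(e^{i\phi_\eps(\xi^t)}-1-i\phi_\eps(\xi^t))\Phi\|\le C\eps$. With \eqref{eq:first}, this yields
\[
\langle\Phi,Ke^{i\phi_\eps(\xi^t)}\Phi\rangle=\langle\Phi,PKP\Phi\rangle+O(\eps).
\]
By Lemma~\ref{lem:expand}, $PKP=\tr(Kp)\,p+(p'Kp+pKp')X+O_2$. The second term contributes $O(\eps)$, again by \eqref{eq:first}. Finally, $\langle\Phi,p\Phi\rangle=\|\Phi\|^2-\|(1-p)\Phi\|^2=\|\Phi\|^2+O(\eps)$. This proves \eqref{eq:P3}. \qed

\section{Long time behaviour and accuracy of the measurement}\label{sec:longtime}

\subsection{Relaxation, scattering and separation of the trajectories}\label{sec:relax}

\begin{proof}[Proof of Lemma~\ref{lem:volterra}]
Let $b_\infty=E_j''(0)$; we may assume that $b_\infty\neq0$, since otherwise the kernel $r$ below is zero. We first check that $1+b_\infty\tilde\kappa(z)\ne0$ for $\re z\ge0$. Under {\bf[S]}, we have $|b_\infty\tilde\kappa|<1$. Under {\bf[W]}, there are three cases.
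\begin{itemize}
\item If $z\ge0$, then $0<\tilde\kappa(z)\le\gamma$, and we use \eqref{eq:convex}.
\item If $\re z>0$ and $\im z\ne0$, then $\im z^2\ne0$, so $\im\tilde\kappa(z)\ne0$ by \eqref{eq:laplace}.
\item If $z=\pm i\tau$ with $\tau>0$, Fourier inversion gives $\im\tilde\kappa(z)=\mp\frac\pi2J(\tau)\ne0$.
\end{itemize}
The Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS} states that if $k\in L^1(\R_+)$ and $1+\tilde k$ has no zero in $\{\re z\ge0\}$, then $r+k*r=k$ has a solution $r\in L^1(\R_+)$. We apply it to $k=b_\infty\kappa$. The operator $\mathcal Ry=y-r*y$ is then the inverse of $y\mapsto y+k*y$.

We claim that $|r(t)|\le C\jt^{-3/2}$. The equation for $r$ shows that $r$ is bounded. Multiplying it by $t$, we get $tr+k*(tr)=\mathcal R(tk)$, that is, $tr=\mathcal R^2(tk)$. Since $tk$ is bounded, $|r(t)|\le C\jt^{-1}$. This bound and $r\in L^1$ imply that $\mathcal R$ preserves the class of functions that are $O(\jt^{-1/2})$, as one sees by splitting the convolution at $t/2$. Since $tk$ belongs to this class, the claim follows.

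Write $|y|_\alpha=\sup_{[0,T]}\jt^\alpha|y|$. Convolution with a kernel that is $O(\jt^{-3/2})$ is bounded for $|\cdot|_\alpha$, uniformly in $T$. If $y_0=y+\kappa*(by)$, then $y=\mathcal R\bigl(y_0-\kappa*((b-b_\infty)y)\bigr)$, and so
\[
|y|_\alpha\le C_1|y_0|_\alpha+C_1|(b-b_\infty)y|_\alpha .
\]
Choose $T_1$ such that $C_1|b-b_\infty|\le\frac12$ on $[T_1,\infty)$. On $[0,\min(T,T_1)]$, Gronwall's lemma gives $|y(t)|\le C|y_0|_\alpha$. The contribution of $t\ge T_1$ is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
We drop the index $j$ and put $w=E'(x)$ and $x^0(t)=(g|\uu^t)$. By Duhamel's formula, \eqref{eq:classical} is equivalent to
\begin{equation}\label{eq:duhamel}
e^{it\omega}u(t)=\uu-\frac i{\sqrt2}\int_0^tw(s)\,e^{is\omega}g\,\di s,\qquad x=x^0-\kappa*w .
\end{equation}
Since $E'$ is Lipschitz, the second equation has a unique global solution, and the first then gives $u\in C^1(\R_+;\Sch)$. As $\kappa(0)=0$, we have
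\begin{equation}\label{eq:deriv}
\dot x=\dot x^0-\dot\kappa*w,\qquad \ddot x=\ddot x^0-\dot\kappa(0)w-\ddot\kappa*w .
\end{equation}
By \eqref{eq:disp}, $x^0$ and its derivatives are $O(\jt^{-3/2})$. Since $E'$ is bounded, $x$ is bounded and Lipschitz.

\smallskip\noindent\textbf{Step 1: $x(t)\to0$.}
Under {\bf[S]}, this follows from $\limsup|x|\le\|\kappa\|_{L^1}\|E''\|_\infty\limsup|x|$.

Under {\bf[W]}, we argue as in \cite{KSK}. The energy $\langle u,\omega u\rangle+E(x)$ is conserved, so $\|\omega^{1/2}u(t)\|$ is bounded. By \eqref{eq:duhamel},
\[
\sup_{t\ge0}\int_0^\infty\lambda J(\lambda)\Bigl|\int_0^te^{is\lambda}w(s)\,\di s\Bigr|^2\di\lambda<\infty .
\]
Extend $w$ by zero to $t<0$, and let $\chi\in\Sch(\R)$ have Fourier transform in $C_c^\infty(\R\setminus\{0\})$. The function $w$ is real, and $\lambda J(\lambda)$ is bounded below on compact subsets of $(0,\infty)$. By Plancherel's theorem, $\chi*(\mathbf 1_{[0,t]}w)$ is therefore bounded in $L^2(\R)$. By Fatou's lemma, $\chi*w\in L^2(\R)$. This function is Lipschitz, so it tends to zero at infinity.

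Any sequence $t_m\to\infty$ has a subsequence along which $x(t_m+\cdot)$ converges locally uniformly on $\R$, say to $x_*$. The bounded function $w_*=E'(x_*)$ satisfies $\chi*w_*=0$ for all $\chi$ as above. Its Fourier transform is thus supported in $\{0\}$, so $w_*$ is constant. Passing to the limit in \eqref{eq:duhamel}, we get $x_*+\gamma E'(x_*)=0$. By \eqref{eq:convex} and $E'(0)=0$, this forces $x_*=0$.

\smallskip\noindent\textbf{Step 2: decay and scattering.}
Write $w=bx$ with $b(t)=\int_0^1E''(\tau x(t))\,\di\tau$. By Step 1, $b(t)\to E''(0)$. Lemma~\ref{lem:volterra} with $\alpha=\frac32$ shows that $x$, and hence $w$, is $O(\jt^{-3/2})$. Then \eqref{eq:deriv} gives \eqref{eq:decay}. The integral in \eqref{eq:duhamel} converges in $L^2$, and
\[
u_j^\infty=\uu-\tfrac i{\sqrt2}\,\hat w_j(\omega)g,\qquad \hat w_j(\lambda)=\int_0^\infty e^{is\lambda}w_j(s)\,\di s .
\]
By \eqref{eq:disp}, the left-hand side of \eqref{eq:scatt} is at most $C\int_t^\infty\langle s\rangle^{-3}\di s$.

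\smallskip\noindent\textbf{Step 3: separation.}
Suppose that $u_j^\infty=u_l^\infty$. Then $\hat w_j-\hat w_l$ vanishes on the nonempty open set $\{J>0\}$. This function is holomorphic in the upper half-plane and continuous up to the real axis. By Schwarz reflection it vanishes identically. Hence $w_j=w_l$, and $x_j=x_l$ by \eqref{eq:duhamel}.

The function $x_j$ is not identically zero, since otherwise $x^0$ would vanish on $\R_+$, contrary to \eqref{eq:A}. As $x_j(0)=0$, its range contains a nontrivial interval, and $E_j'=E_l'$ on that interval. By analyticity, $e_j-e_l$ is constant. Since the limits of $e_j(y)/y$ at $+\infty$ are distinct, $j=l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and of its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By convexity we may take $\varrho=|\psi\rangle\langle\psi|$, and we assume $\|K\|\le1$. The left-hand sides of \eqref{eq:main} and \eqref{eq:pointer} are at most $2$. It is therefore enough to treat $\eps\le\eps_0$ and $t\ge t_0$, for any fixed $\eps_0$ and $t_0$. Put
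\[
\Psi(t)=e^{-it\bH/\eps}\bigl(\psi\otimes|\uu_\eps\rangle\bigr),\qquad\Psi_j=e^{iS_j(t)/\eps}W(u_j(t))\Phi_j(t).
\]
By \eqref{eq:P1},
\begin{equation}\label{eq:split}
\tr\bigl[Ke^{i\phi_\eps(\xi)}\brho_\eps(t)\bigr]=\langle\Psi(t),Ke^{i\phi_\eps(\xi^t)}\Psi(t)\rangle=\sum_{j,l}\langle\Psi_l,Ke^{i\phi_\eps(\xi^t)}\Psi_j\rangle+O(\eps).
\end{equation}

\smallskip\noindent\textbf{Step 1: diagonal terms.}
By \eqref{eq:decay}, $p_j(x_j(t))=|\psi_j\rangle\langle\psi_j|+O(\jt^{-3/2})$. Combining this with \eqref{eq:weyl}, \eqref{eq:P3} and \eqref{eq:scatt}, we get
\begin{equation}\label{eq:diag}
\langle\Psi_j,Ke^{i\phi_\eps(\xi^t)}\Psi_j\rangle=\varrho_{jj}K_{jj}\,e^{i(\xi|u_j^\infty)}+O\bigl(\eps+\jt^{-3/2}\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2: the pointer.}
A real vector space is not a finite union of proper subspaces. Hence there is $f\in\Sch$ for which the numbers $z_j=(f|u_j^\infty)$ are distinct. Choose $d>0$ and a partition of $\R$ into intervals $I_j\supset[z_j-3d,z_j+3d]$. Let $Z_j^t=\mathbf 1_{I_j}(\phi_\eps(f^t))$.

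Conjugation by $e^{i\phi_\eps(\xi^t)}W(u_j(t))$ adds to $\phi_\eps(f^t)$ the scalar $(f^t|u_j(t))-\eps\im\langle f,\xi\rangle$. For $t\ge t_0$ and small $\eps$, this scalar lies within $2d$ of $z_j$, by \eqref{eq:scatt}. So \eqref{eq:field} and \eqref{eq:P2} give
\begin{equation}\label{eq:cheb}
\bigl\|(1-Z_j^t)e^{i\phi_\eps(\xi^t)}\Psi_j\bigr\|\le\bigl\|\mathbf 1(|\phi_\eps(f^t)|\ge d)\,\Phi_j\bigr\|\le\frac\eps{d^2}\bigl\|\phi(f^t)^2\Phi_j\bigr\|\le C\eps .
\end{equation}
This holds in particular for $\xi=0$.

\smallskip\noindent\textbf{Step 3: conclusion.}
For $l\ne j$, we have $Z_l^tZ_j^t=0$, and these projections commute with $K$. By \eqref{eq:cheb}, the terms with $l\ne j$ in \eqref{eq:split} are therefore $O(\eps)$. Together with \eqref{eq:diag}, this proves (i).

Likewise, \eqref{eq:P1} and \eqref{eq:cheb} give $Z_j^t\Psi(t)=\Psi_j+O(\eps)$. Thus
\[
\tr\bigl[KZ_j\brho_\eps(t)\bigr]=\langle Z_j^t\Psi(t),KZ_j^t\Psi(t)\rangle=\langle\Psi_j,K\Psi_j\rangle+O(\eps).
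\]
We apply \eqref{eq:diag} with $\xi=0$ and take the supremum over $\|K\|\le1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:record}]
We keep the same notation. Since $[\phi_\eps(g),e^{i\phi_\eps(\xi^t)}]=-\eps\im\langle g,\xi^t\rangle\,e^{i\phi_\eps(\xi^t)}$, we have
\[
\frac{\di}{\di t}\langle\Psi(t),e^{i\phi_\eps(\xi^t)}\Psi(t)\rangle=-i\g\im\langle g,\xi^t\rangle\,\langle\Psi(t),De^{i\phi_\eps(\xi^t)}\Psi(t)\rangle .
\]
By \eqref{eq:disp}, this derivative is $O(\jt^{-3/2})$, uniformly in $\eps$. So the limit as $t\to\infty$ exists, and the total variation on $[\eps^{-2},\infty)$ is $O(\eps)$. It remains to apply \eqref{eq:main} with $N=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loss}}\label{sec:loss}

Let $\Psi=\psi_n\otimes|\uu_\eps\rangle$ and $\Psi(t)=e^{-it\bH/\eps}\Psi$. We study the vector-valued function
\[
v(t)=e^{it\bH/\eps}D\,\Psi(t).
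\]
Since $[\bH,D]=[\mathcal O,D]$ is bounded, $v$ is of class $C^1$, with $\|v\|\le\|D\|$ and $\|\dot v\|\le\|[\mathcal O,D]\|/\eps$. Moreover,
\begin{equation}\label{eq:sumrule}
\re\langle v,-i\dot v\rangle=\frac{q(t)}{2\eps},\qquad\text{where }\ q(t)=\langle\Psi(t),Q\Psi(t)\rangle,\quad Q=[D,[\mathcal O,D]] .
\end{equation}
For the top level, $Q_{nn}=-q_0$ with $q_0=2D_{n-1,n}^2(o_n-o_{n-1})>0$. We shall show that $q(t)$ cannot stay close to $-q_0$.

\smallskip\noindent\textbf{Step 1: the radiated energy.}
By \eqref{eq:form}, $\bH\ge\frac12\eps H_0-C$. The energy $\langle\Psi,\bH\Psi\rangle=o_n+\langle\uu,\omega\uu\rangle$ is conserved. Hence $\langle\Psi(t),\eps H_0\Psi(t)\rangle\le C$, uniformly in $t$ and $\eps$.

Let $(\zeta_\alpha)\subset\Sch$ be an orthonormal basis of $L^2$, and take $f=\omega^{1/2}\zeta_\alpha$. Differentiating weakly on the domain of $H_0$ and integrating, we obtain the Heisenberg equation
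\[
\sqrt\eps\,e^{it\bH/\eps}a(f^t)\Psi(t)-\sqrt\eps\,a(f)\Psi=-\frac{i\g}{\sqrt2}\int_0^t\langle\zeta_\alpha,\omega^{1/2}e^{is\omega}g\rangle\,v(s)\,\di s .
\]
For each $t$, the family $(\zeta_\alpha^t)$ is an orthonormal basis, so $\sum_\alpha\|a(\omega^{1/2}\zeta_\alpha^t)\Theta\|^2=\langle\Theta,H_0\Theta\rangle$. Taking squared norms and summing over $\alpha$, we find
\begin{equation}\label{eq:radiated}
\int_0^\infty\lambda J(\lambda)\Bigl\|\int_0^te^{is\lambda}v(s)\,\di s\Bigr\|^2\di\lambda\le C\qquad\text{for all }t\ge0,\ \eps\in(0,1].
\end{equation}

\smallskip\noindent\textbf{Step 2: the sum rule.}
Fix a real function $\chi\in C_c^\infty(1,2)$ with $\int\chi^2=1$. For $T\ge1$, let $v_T(s)=\chi(s/T)v(s)$ and
\[
\hat v_T(\lambda)=\int e^{is\lambda}v_T(s)\,\di s=-\int_1^2\chi'(\tau)\int_0^{T\tau}e^{is\lambda}v(s)\,\di s\,\di\tau .
\]
By \eqref{eq:radiated} and Minkowski's inequality, $\int_0^\infty\lambda J\|\hat v_T\|^2\di\lambda\le C$. We also have $\int\|v_T\|^2\le C'T$ and $\int\|\dot v_T\|^2\le C'T/\eps^2$, where $C'$ depends only on $\mathcal O$ and $D$. By \eqref{eq:sumrule} and Plancherel's theorem,
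\[
\frac1{2\eps}\int\chi(s/T)^2q(s)\,\di s=-\frac1{2\pi}\int_\R\lambda\|\hat v_T\|^2\di\lambda\ge-\frac1{2\pi}\int_0^\infty\lambda\|\hat v_T\|^2\di\lambda .
\]
Let $\delta\in(0,1)$, and split the last integral, with its factor $\frac1{2\pi}$, into three parts.
\begin{itemize}
\item The range $\lambda<\delta/\eps$ contributes at most $C'\delta T/\eps$.
\item In the range $\lambda>1/(\delta\eps)$ we have $\lambda\le\delta\eps\lambda^2$, so it also contributes at most $C'\delta T/\eps$.
\item The remaining range contributes at most $C/J_\eps$.
\end{itemize}
It follows that
\[
\max_{[T,2T]}q\ \ge\ -4C'\delta-\frac{2C\eps}{TJ_\eps}.
\]
Choose $\delta$ with $4C'\delta\le q_0/4$, and let $T\ge1+8C\eps/(q_0J_\eps)$. Then $q(t)\ge-q_0/2$ for some $t\in[T,2T]$.

At that time, let $\beta=\|(1-|\psi_n\rangle\langle\psi_n|)\Psi(t)\|$. We have $q_0/2\le|q(t)-Q_{nn}|\le4\|Q\|\beta$. Since $\langle\psi_n,\tr_{\mathcal P}[\brho_\eps(t)]\psi_n\rangle=1-\beta^2$, the theorem holds with $c=q_0^2/(8\|Q\|)^2$. \qed

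\appendix

\section{The uncertainty bound on the rate}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Write $\langle\cdot\rangle=\tr(\Gamma_\eps\,\cdot)$ and $\theta=\im\langle\xi,\xi'\rangle$. The unitaries
\[
U=e^{i\phi_\eps(\xi)-i(\xi|u)},\qquad V=e^{i\phi_\eps(\xi')-i(\xi'|u)}
\]
satisfy $UV=e^{-i\eps\theta}VU$. The maximum in the statement is $\eta=\max\{|\langle U\rangle-1|,|\langle V\rangle-1|\}$.

Since $(U-1)^*(U-1)=(U-1)(U-1)^*=2-U-U^*$, this operator has expectation at most $2\eta$, and the same holds for $V$. By the Cauchy--Schwarz inequality, $\langle(U-1)(V-1)\rangle$ and $\langle(V-1)(U-1)\rangle$ have modulus at most $2\eta$. Hence $|\langle[U,V]\rangle|\le4\eta$ and $|\langle VU\rangle-1|\le4\eta$. Therefore
\[
4\eta\ge|e^{-i\eps\theta}-1|\,|\langle VU\rangle|\ge|e^{-i\eps\theta}-1|\,(1-4\eta),
\]
which gives $\liminf_{\eps\to0}\eta/\eps\ge|\theta|/4$.
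\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AFO} Z.~Ammari, M.~Falconi, and M.~Olivieri. Semiclassical analysis of quantum asymptotic fields in the Yukawa theory. arXiv:2111.03352, 2021.

\bibitem{AMZ} Z.~Ammari, J.~Malartre, and M.~Zerzeri. Higher-order approximation of coherent state dynamics in self-interacting quantum field theories. arXiv:2603.06026, 2026.

\bibitem{Arai} A.~Arai. \emph{Analysis on Fock Spaces and Mathematical Theory of Quantum Fields}. World Scientific, 2018.

\bibitem{ASY} J.~E. Avron, R.~Seiler, and L.~G. Yaffe. Adiabatic theorems and applications to the quantum Hall effect. \emph{Comm. Math. Phys.}, 110:33--49, 1987.

\bibitem{Daf} C.~M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem{DK} W.~De~Roeck and A.~Kupiainen. Approach to ground state and time-independent photon bound for massless spin-boson models. \emph{Ann. Henri Poincar\'e}, 14:253--311, 2013.

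\bibitem{FFG} M.~Falconi, C.~Fermanian~Kammerer, and R.~Gautier. Measuring a quantum system thanks to the correspondence principle. arXiv:2606.21211, 2026.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen, and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{Hepp72} K.~Hepp. Quantum theory of measurement and macroscopic observables. \emph{Helv. Phys. Acta}, 45:237--248, 1972.

\bibitem{Hepp74} K.~Hepp. The classical limit for quantum mechanical correlation functions. \emph{Comm. Math. Phys.}, 35:265--277, 1974.

\bibitem{Kato} T.~Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan}, 5:435--439, 1950.

\bibitem{KSK} A.~Komech, H.~Spohn, and M.~Kunze. Long-time asymptotics for a classical particle interacting with a scalar wave field. \emph{Comm. Partial Differential Equations}, 22:307--335, 1997.

\bibitem{LNSS} M.~Lewin, P.~T. Nam, S.~Serfaty, and J.~P. Solovej. Bogoliubov spectrum of interacting Bose gases. \emph{Comm. Pure Appl. Math.}, 68:413--471, 2015.

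\bibitem{NRS} P.~T. Nam, S.~Rademacher, and A.~Soffer. Dispersive estimates and long-time validity for Bogoliubov dynamics of interacting Bose gases. arXiv:2511.12748, 2025.

\bibitem{Wigner} E.~P. Wigner. The problem of measurement. \emph{Amer. J. Phys.}, 31:6--15, 1963.

\end{thebibliography}}

\end{document}
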